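# A short proof that Token Sliding is PSPACE-complete on split graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmonte, Kim, Lampis, Mitsou, Otachi and Sikora proved that independent set reconfiguration under token sliding is PSPACE-complete on split graphs. We give a one-page proof. It is a direct reduction from token addition/removal on arbitrary graphs, and it treats every vertex in the same way. A small change to the construction also proves the theorem of Lokshtanov and Mouawad that token sliding is PSPACE-complete on bipartite graphs.

## 1. Introduction

View an independent set of a graph as a set of tokens on its vertices. A *slide* moves one token along an edge so that the resulting set is again independent. **Token Sliding** asks, given a graph and two independent sets $S,T$, whether some sequence of slides turns $S$ into $T$. A graph is *split* if its vertex set can be partitioned into a clique and an independent set.

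**Theorem 1** (Belmonte et al. [4]). *Token Sliding is PSPACE-complete on split graphs, and hence on chordal graphs and on even-hole-free graphs.*

### Previous work

Hearn and Demaine [6] proved that Token Sliding is PSPACE-complete on general graphs. Kamiński, Medvedev and Milanič [8] asked for its complexity on even-hole-free graphs. Bonamy and Bousquet [5] gave a polynomial-time algorithm for interval graphs. They also showed that, on split graphs, it is coNP-hard to decide whether all independent sets of a given size are mutually reachable.

The proof of Theorem 1 in [4] reduces from nondeterministic constraint logic (NCL). It has three stages and six lemmas.

1. The NCL instance is subdivided, which introduces COPY vertices.
2. Gadgets for two kinds of edges and three kinds of vertices (AND, OR, COPY) produce a split graph. This graph simulates the instance provided that tokens stay in their own gadgets.
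3. Tokens can in fact leave their gadgets, so the graph is replicated. The number of tokens in each replicated gadget is bounded above and below, and an NCL configuration is recovered by majority vote.

I know of no other proof. The later hardness results in [1, 2, 9] use Theorem 1 as a black box. A separate reduction in [3] proves W[1]-hardness on split graphs, but it starts from a problem in NP.

### What is new

The contribution is a simpler proof of Theorem 1 in full. We reduce from token addition/removal, where the only constraint besides independence is a global lower bound on size. Tokens therefore have no gadgets to stay in, and no consistency has to be enforced. One adjacency rule replaces the preprocessing and all the gadgets. One inequality replaces the per-gadget bounds and the majority vote.

Two ideas are retained from [4]: using clique vertices as gates, and taking many copies with private and shared neighbours so that a few stray tokens do no harm. With only one copy, our graph would be the familiar closed-neighbourhood split graph, which also underlies the construction in [5].

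Section 3 contains the whole reduction. Section 4 adapts it to bipartite graphs.

## 2. The starting problem

A *$k$-walk* in a graph $G$ is a sequence of independent sets of $G$, each of size at least $k$, in which each set is obtained from the previous one by adding or removing at most one vertex. We use the basic hardness result for token addition/removal.

**Fact 2** (Ito et al. [7]). *Given a graph $G$, an integer $k$, and independent sets $A,B$ of size at least $k$, it is PSPACE-hard to decide whether there is a $k$-walk from $A$ to $B$.*

This is a statement about arbitrary graphs; on split graphs the same problem is in P [8]. The appendix gives its short standard derivation from the NCL theorem used in [4], so we assume nothing more than [4] does.

We may assume that $|A|=|B|=k$. Indeed, each of $A$ and $B$ is joined by a $k$-walk to any of its $k$-element subsets, and $k$-walks can be reversed.

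## 3. Proof of Theorem 1

Token Sliding is in PSPACE, because the slides can be guessed one at a time and NPSPACE = PSPACE [11].

For hardness, take an instance $(G,k,A,B)$ with $G=(V,E)$ and $|A|=|B|=k$. Put $n=|V|$ and $m=n+2$.

**Construction.** For each $v\in V$, the graph $H$ has $m$ *cells* $v_1,\dots,v_m$ and $m$ *gates* $v'_1,\dots,v'_m$. All the gates together form a clique, and all the cells form an independent set. The remaining edges are given by one rule:

> The gate $v'_i$ is adjacent to the cell $v_i$ and to every cell of every neighbour of $v$ in $G$.

So $H$ is a split graph, and it can be built in polynomial time. For $J\subseteq V$, let $C(J)$ be the set of all $m|J|$ cells of the vertices in $J$. The theorem follows from this claim.

**Claim.** *There is a $k$-walk from $A$ to $B$ in $G$ if and only if some sequence of slides turns $C(A)$ into $C(B)$ in $H$.*

**From a walk to slides.** Suppose that all tokens lie in $C(J)$, where $J$ is independent in $G$. For $v\in J$, the only neighbour of the gate $v'_i$ in $C(J)$ is $v_i$. Hence a token on any cell $u_i\in C(J)$ can slide to any empty cell $v_j\in C(J)$ along the path
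$$u_i,\ u'_i,\ v'_j,\ v_j .$$
The tokens can therefore be rearranged arbitrarily within $C(J)$.

Now let $A=J_0,\dots,J_t=B$ be a $k$-walk, and start with $km$ tokens on $C(A)$. Each intersection $J_s\cap J_{s+1}$ equals $J_s$ or $J_{s+1}$, so it has at least $k$ vertices. Thus, when the tokens lie in $C(J_s)$, we can move them all into $C(J_s\cap J_{s+1})\subseteq C(J_{s+1})$. After doing this for $s=0,\dots,t-1$, the tokens lie in $C(B)$. They fill it, because $|C(B)|=km$.

**From slides to a walk.** Consider a sequence of slides from $C(A)$ to $C(B)$. At each moment, call a vertex $v\in V$ *heavy* if at least two of its cells are occupied, and let $J$ be the set of heavy vertices. Initially $J=A$ and finally $J=B$. We check that the successive sets $J$ form a $k$-walk.

*(a) A slide adds or removes at most one vertex of $J$.* This holds because no edge of $H$ joins two cells.

*(b) $|J|\ge k$ at all times.* The cells of a heavy vertex hold at most $m$ tokens. The cells of any other vertex hold at most one, and the clique holds at most one. Therefore
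$$km\ \le\ m|J|+n+1\ <\ m(|J|+1).$$

*(c) $J$ stays independent.* Suppose that a slide makes $v$ heavy. Then a token slides from some gate $g$ to a cell $v_i$, while another token rests on a cell $v_j$ with $j\ne i$. So $g$ is adjacent to $v_i$ but not to $v_j$. The only such gate is $g=v'_i$. This gate is adjacent to every cell of every neighbour of $v$, so all those cells are empty. Hence no neighbour of $v$ is heavy.

This proves the claim and Theorem 1. ∎

## 4. The same argument for bipartite graphs

This section is not needed for Theorem 1. The next theorem was originally proved by a reduction from a word reconfiguration problem.

**Theorem 3** (Lokshtanov and Mouawad [10]). *Token Sliding is PSPACE-complete on bipartite graphs.*

*Proof.* Build $H$ as above, but with $m=2n+2$. Delete the edges between gates, and add one vertex $z$ adjacent to all gates. The resulting graph is bipartite, with the gates as one side. We show that the Claim still holds.

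A walk gives a sequence of slides exactly as before, now using the paths $u_i,u'_i,z,v'_j,v_j$.

For the converse, let the *block* of $v$ consist of its cells and its gates. Call $v$ *heavy* if at least two of its cells or at least two of its gates are occupied. Let $J$ be the set of heavy vertices. Again $J$ starts at $A$ and ends at $B$.

Each block is covered by the $m$ edges $v_iv'_i$, so it holds at most $m$ tokens. The block of a non-heavy vertex holds at most two, and $z$ holds at most one. Hence
$$km\ \le\ m|J|+2n+1\ <\ m(|J|+1),$$
and so $|J|\ge k$.

Suppose that a slide makes $v$ heavy. Then, for some $i\neq j$, a token arrives at $v_i$ while $v_j$ is occupied, or at $v'_i$ while $v'_j$ is occupied. The only neighbour of $v_i$ not adjacent to $v_j$ is $v'_i$. The only neighbour of $v'_i$ not adjacent to $v'_j$ is $v_i$. In both cases, then, the slide uses the edge $v_iv'_i$, and no other token is adjacent to either end of this edge.

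Every vertex in the block of a neighbour of $v$ is adjacent to $v_i$ or to $v'_i$. Those blocks are therefore empty, and $J$ stays independent. Moreover, the slide takes place inside the block of $v$, so it changes $J$ only by adding $v$.

A slide that makes no vertex heavy removes at most one vertex from $J$. Thus the successive sets $J$ form a $k$-walk from $A$ to $B$. ∎

## Appendix. Fact 2 from NCL

This is the textbook reduction from satisfiability to independent set, as used for reconfiguration in [7]. It is included for completeness.

An *NCL graph* is a cubic graph with edge weights in which the three weights at each vertex are $(2,2,2)$ or $(2,1,1)$. An orientation is *valid* if every vertex has incoming weight at least $2$. Hearn and Demaine [6] proved that it is PSPACE-complete to decide whether one given valid orientation can be turned into another by reversing one edge at a time while staying valid.

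Encode the direction of each edge by a Boolean variable. At a given vertex, let $a,b,c$ be the literals stating that its three edges point inwards. For weights $(2,2,2)$, validity means $a\vee b\vee c$. For weights $(2,1,1)$, it means $(a\vee b)\wedge(a\vee c)$. So it is PSPACE-hard to decide whether two satisfying assignments of a CNF formula are connected by single-variable flips through satisfying assignments. We may discard any clause that contains a variable and its negation.

Build $G$ from $q$ disjoint cliques: a pair $\{x,\neg x\}$ for each variable, and a clique for each clause with one vertex per literal. Join each clause vertex for a literal $\ell$ to the vertex $\neg\ell$ of the corresponding variable pair. Every independent set has size at most $q$. Those of size $q$ encode exactly a satisfying assignment together with a choice of one true literal in each clause. Let $A$ and $B$ be such sets for the two given assignments, and put $k=q-1$.

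Take a $k$-walk from $A$ to $B$ and delete consecutive repetitions. The sizes then alternate between $q$ and $q-1$. Two successive sets of size $q$ share at least $q-1$ vertices, so their assignments differ in at most one variable. This gives the required sequence of flips.

Conversely, suppose that two satisfying assignments differ only in $x$. Every clause has a literal that is true under both, since otherwise it would contain both $x$ and $\neg x$. Switch the choice in each clause to such a literal, one clause at a time, and then switch the choice in the pair $\{x,\neg x\}$. Each switch is one removal followed by one addition. After simulating all the flips in this way, switch the clause choices to those of $B$. The result is a $k$-walk from $A$ to $B$. ∎
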